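\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\un}{\underline{n}}
\newcommand{\wi}{\mathbf{i}}
\newcommand{\wj}{\mathbf{j}}
\newcommand{\wf}{\mathbf{f}}
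\newcommand{\wg}{\mathbf{g}}
\newcommand{\wh}{\mathbf{h}}
\newcommand{\rj}{\overline{\mathbf{j}}}
\newcommand{\hT}{\widehat{T}^{(n)}}

\begin{document}
\title[Intertwiners of group-theoretical quantum groups]{A short proof of Maaßen's theorem on the intertwiner spaces of group-theoretical quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, Maaßen described the intertwiner spaces of group-theoretical quantum groups by means of skew categories of partitions. We give a short proof of this description. A skew category is shown to be a congruence on a free monoid, and the intertwiners are read off from a factorisation of the fundamental corepresentation. The argument needs no structure constants, no presentations of C*-algebras and no reconstruction of a quantum group from a category. The semi-direct product theorem of Raum and Weber, on which the original proof relies, comes out as a corollary.
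\end{abstract}

\maketitle

\section*{Introduction}
In 1988, Woronowicz \cite{Wo88} showed that his \emph{compact matrix quantum groups} \cite{Wo87} are determined by their intertwiner spaces. In 2009, Banica and Speicher \cite{BS09} singled out the \emph{easy} quantum groups $\Sym_n\subseteq G\subseteq O_n^+$, for which these spaces come from a category of partitions. In 2015, Raum and Weber \cite{RW15} studied the \emph{group-theoretical} ones, in which every $u_{ij}^2$ is a central projection. They identified them with the semi-direct products $C^*(\ZZ_2^{*n}/N)\bowtie C(\Sym_n)$, for $\Sym_n$-invariant normal subgroups $N$ of $\ZZ_2^{*n}=\langle a_1,\ldots,a_n\rangle$, and found that some of these are not easy.

To cover the non-easy case, Maaßen \cite{Ma20} introduced \emph{skew categories of partitions} $\cR$ and let partitions act by linear maps $\hT_p$. The purpose of this article is to simplify the proofs of her two main theorems. To state them, write $a_\wi=a_{i_1}\cdots a_{i_k}$ and
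\[ F_\infty(\cR):=\{a_\wi\mid \ker(\wi)\in\cR\}\subseteq\ZZ_2^{*\infty},\qquad F_n(\cR):=F_\infty(\cR)\cap\ZZ_2^{*n}, \]
and let $N_\infty$ be the smallest $\Sym_\infty$-invariant normal subgroup of $\ZZ_2^{*\infty}$ containing $N$. The other notions are recalled in the text.

\begin{theoremintro}[Theorem \ref{thm:groups}, Theorem \ref{thm:tensor}]\label{intro1}
For a set $\cR$ of partitions, the following three conditions are equivalent.
\begin{enumerate}
\item $\cR$ is a skew category.
\item $F_\infty(\cR)$ is an $\Sym_\infty$-invariant normal subgroup of $\ZZ_2^{*\infty}$, and $\cR$ consists of the rotations of the partitions $\ker(\wi)$ with $a_\wi\in F_\infty(\cR)$.
\item For every $n$, the spaces $\lspan\{\hT_p\mid p\in\cR(k,l)\}$ form a tensor category with duals.
\end{enumerate}
\end{theoremintro}

\begin{theoremintro}[Theorem \ref{thm:main}]\label{intro2}
For a compact matrix quantum group $\Sym_n\subseteq G\subseteq O_n^+$ in its maximal version, the following two conditions are equivalent.
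\begin{enumerate}
\item $G$ is group-theoretical, and its normal subgroup $N$ satisfies $N_\infty\cap\ZZ_2^{*n}=N$.
\item Some skew category $\cR$ satisfies $\Hom_G(k,l)=\lspan\{\hT_p\mid p\in\cR(k,l)\}$ for all $k,l\in\NN_0$.
\end{enumerate}
Every $\cR$ as in (2) satisfies $C(G)\cong C^*(\ZZ_2^{*n}/F_n(\cR))\bowtie C(\Sym_n)$. There is a smallest such $\cR$, and it satisfies $\cR=\langle\ker(\wi)\mid a_\wi\in F_n(\cR)\rangle_{skew}$.
\end{theoremintro}

The word ``smallest'' makes explicit the choice of $\cR$ in the proof of \cite[Thm.~4.20]{Ma20}. It cannot be omitted, see Example \ref{ex:nonunique}.

The proof in \cite{Ma20} first derives further operations on skew categories, and then expands tensor products and compositions of the maps $\hT_p$ to obtain a tensor category. From this category it reconstructs a quantum group, finds generators and relations for it, and compares them with a presentation taken from the proof of \cite[Thm.~3.1]{RW15}. We replace these steps by two observations.
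\begin{enumerate}[$\bullet$]
\item Write $\wi\sim\wj$ if $\ker(\wi,\wj)\in\cR$. The axioms of a skew category say that $\sim$ is a congruence with $xx\sim\emptyset$, except that transitivity is only granted in a restricted form. The chain $\wi\sim\wi\,\rj\,\wj\sim\wj\,\rj\,\wh\sim\wh$, where the bar reverses a word, removes the restriction.
\item If the $u_{ij}^2$ are central projections, then $u=dv$ with $d$ diagonal and $v=(u_{ij}^2)$. An $\Sym_n$-invariant matrix always intertwines the tensor powers of $v$, so only the diagonal matrix $d$ has to be considered.
\end{enumerate}
The only structural result on quantum groups that we use is that the intertwiner spaces determine the maximal version.

Several ingredients are borrowed. Raum and Weber recover the two factors of a semi-direct product from the row sums and the squares of the entries of $u$ \cite[\S 2.5]{RW15}, and these are the entries of our $d$ and $v$. The chain above adapts the classical argument that, in the presence of a Mal'cev term such as $xy^{-1}z$, reflexive compatible relations are congruences \cite{Ma54,Fi60}. The description of a skew category by the condition $a_\wi a_\wj^{-1}\in F_\infty(\cR)$ occurs in the proof of \cite[Thm.~2.3]{Ma20}, see also \cite[\S 1.4]{Gr22}. The non-zero maps $\hT_p$ form the usual orbit basis of the $\Sym_n$-invariant matrices, see \cite{HR05}.

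Our second observation gives the intertwiners for every $N$, without the condition on $N_\infty$ (Theorem \ref{thm:hom}). The resulting formula is known. It is stated with a sketch of proof in \cite[Rem.~4.22]{Ma20}, and Gromada \cite[Thm.~5.11]{Gr22} treats semi-direct products with arbitrary permutation groups. Both statements concern a given semi-direct product, so they reach a group-theoretical quantum group through the theorem of Raum and Weber. We compute directly from the definition and obtain that theorem as a consequence.

Section 1 rewrites the definition of a skew category in terms of words, and Section 2 contains the first observation. Section 3 completes the proof of Theorem \ref{intro1}. Section 4 contains the second observation and the proof of Theorem \ref{intro2}, and Section 5 gives two examples.

\section{Skew categories of partitions as relations on words}

\subsection{Partitions and words}
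Let $\NN=\{1,2,\ldots\}$ and $\un=\{1,\ldots,n\}$. We regard multi-indices as elements of the free monoid $W$ of words with letters in $\NN$. The empty word is $\emptyset$, and $\rj$ is the word $\wj$ read backwards. The group $\Sym_\infty$ of finitely supported permutations of $\NN$ acts on $W$ letter by letter.

Let $P(k,l)$ be the set of partitions of $k$ upper and $l$ lower points into blocks, and let $P$ be the union of these sets. For $\wi\in\NN^k$ and $\wj\in\NN^l$, label the upper points by $\wi$ and the lower points by $\wj$. Grouping together the points with equal labels gives a partition $\ker(\wi,\wj)\in P(k,l)$. We put $\ker(\wi):=\ker(\wi,\emptyset)$.

Every partition has such a labelling, which is unique up to $\Sym_\infty$. Hence subsets $\cR\subseteq P$ correspond bijectively to $\Sym_\infty$-invariant relations on $W$ via
\[ \wi\sim\wj\quad:\Longleftrightarrow\quad\ker(\wi,\wj)\in\cR. \]
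We write $\cR(k,l):=\cR\cap P(k,l)$. The \emph{rotations} of a partition are obtained by finitely many moves
\[ \ker(x\wi,\wj)\leftrightarrow\ker(\wi,x\wj),\qquad \ker(\wi x,\wj)\leftrightarrow\ker(\wi,\wj x)\qquad(x\in\NN). \]

\subsection{Skew categories}

\begin{definition}[Skew category of partitions {\cite[\S 1]{Ma20}}]
Let $p=\ker(\wi,\wj)$ and $q=\ker(\wf,\wg)$.
\begin{enumerate}[$\bullet$]
\item The \emph{involution} of $p$ is $\ker(\wj,\wi)$.
\item The \emph{connected tensor products} of $p$ and $q$ are the partitions $\ker(\wi\wf,\wj\wg)$, for all choices of the two labellings.
\item If $\ker(\wj)=\ker(\wf)$, then $p$ and $q$ are \emph{compatible}. Their \emph{conditioned composition} $qp$ is then formed by identifying the lower points of $p$ with the upper points of $q$, merging blocks that meet, and erasing the identified points.
\end{enumerate}
A \emph{skew category} is a set of partitions which is stable under these operations and contains $|=\ker(1,1)$ and $\sqcup=\ker(11,\emptyset)$. The smallest one containing a set $E$ is written $\langle E\rangle_{skew}$.
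\end{definition}

\begin{lemma}\label{lem:axioms}
A set $\cR\subseteq P$ is a skew category if and only if its relation $\sim$ has the following properties.
\begin{enumerate}
\item[(S1)] $x\sim x$ and $xx\sim\emptyset$ for every letter $x$.
\item[(S2)] If $\wi\sim\wj$, then $\wj\sim\wi$.
\item[(S3)] If $\wi\sim\wj$ and $\wf\sim\wg$, then $\wi\wf\sim\wj\wg$.
\item[(S4)] If $\wi\sim\wj\sim\wh$ and every letter common to $\wi$ and $\wh$ occurs in $\wj$, then $\wi\sim\wh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (S4) is not a literal translation. Two partitions are compatible exactly if they can be labelled as $p=\ker(\wi,\wj)$ and $q=\ker(\wj,\wh)$. By renaming the letters of $\wh$ outside $\wj$, we can arrange the condition on letters in (S4). Composition merges the block of $p$ labelled $x$ with the block of $q$ labelled $x$ for each letter $x$ of $\wj$, and merges nothing else. So $qp=\ker(\wi,\wh)$ whenever that condition holds.
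\end{proof}

\section{The group of a skew category of partitions}
In this section we show that the restriction in (S4) is immaterial, so that $W/{\sim}$ is a group. The group $\Sym_\infty$ acts on $\ZZ_2^{*\infty}=\langle a_1,a_2,\ldots\mid a_i^2=1\rangle$ by permuting the generators. For an $\Sym_\infty$-invariant normal subgroup $M\unlhd\ZZ_2^{*\infty}$ we put
\[ \cR_M:=\{\ker(\wi,\wj)\mid a_\wi a_\wj^{-1}\in M\}. \]
As $M$ is invariant, the relation $\wi\sim\wj$ of $\cR_M$ says precisely that $a_\wi$ and $a_\wj$ are equal modulo $M$.

\begin{theorem}\label{thm:groups}
The map $M\mapsto\cR_M$ is an inclusion-preserving bijection from the $\Sym_\infty$-invariant normal subgroups of $\ZZ_2^{*\infty}$ to the skew categories, with inverse $F_\infty$. Moreover, $\cR_M$ consists of the rotations of the partitions $\ker(\wi)$ with $a_\wi\in M$.
\end{theorem}

\begin{proof}
Equality modulo $M$ satisfies (S1)--(S4), so $\cR_M$ is a skew category. It grows with $M$, and $F_\infty(\cR_M)=M$.

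Conversely, let $\cR$ be a skew category. Note that (S4) always applies if $\wh=\emptyset$. So $\emptyset\sim xx\sim\emptyset$ gives $\emptyset\sim\emptyset$, and $\sim$ is reflexive by (S1) and (S3). Likewise $\wj\,\rj\sim\emptyset$ for all $\wj$, by induction on the length, the step being $x\,\wj\,\rj\,x\sim xx\sim\emptyset$. Now let $\wi\sim\wj\sim\wh$ be arbitrary. By (S2) and (S3),
\[ \wi\ \sim\ \wi\,\rj\,\wj\ \sim\ \wj\,\rj\,\wh\ \sim\ \wh, \]
where the middle relation is the product of $\wi\sim\wj$, $\rj\sim\rj$ and $\wj\sim\wh$. The second word contains all letters of $\wi$, so (S4) gives $\wi\sim\wj\,\rj\,\wh$. The third word contains all letters of $\wh$, so (S4) gives $\wi\sim\wh$.

Thus $\sim$ is a congruence on $W$. The monoid $W/{\sim}$ is generated by the classes of the letters, which have square $1$. It is therefore a quotient group of $\ZZ_2^{*\infty}$. The kernel $M=\{a_\wi\mid\wi\sim\emptyset\}$ is $\Sym_\infty$-invariant because $\sim$ is, and $\cR=\cR_M$.

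Finally, a rotation move multiplies both sides of an equation in $\ZZ_2^{*\infty}/M$ by some $a_x$, so it preserves $\cR_M$. The last claim follows, because $\ker(\wi,\wj)$ is a rotation of $\ker(\wi\,\rj)$.
\end{proof}

This proves the equivalence of (1) and (2) in Theorem \ref{intro1}.

\section{Tensor categories of invariant matrices}
We write a linear map $T\colon(\CC^n)^{\ot k}\to(\CC^n)^{\ot l}$ as a matrix $(T_{\wj,\wi})$ with $\wi\in\un^k$ and $\wj\in\un^l$. We call $T$ \emph{invariant} if $T_{\sigma(\wj),\sigma(\wi)}=T_{\wj,\wi}$ for all $\sigma\in\Sym_n$. Equivalently, $Ts^{\ot k}=s^{\ot l}T$ for all permutation matrices $s$.

\begin{definition}[{\cite[Def.~3.1]{Ma20}}]
For $p\in P(k,l)$, let $\hT_p$ be the matrix whose $(\wj,\wi)$-entry is $1$ if $\ker(\wi,\wj)=p$, and $0$ otherwise. For $\cR\subseteq P$ we abbreviate
\[ \cH^{(n)}_\cR(k,l):=\lspan\{\hT_p\mid p\in\cR(k,l)\}. \]
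\end{definition}

If $p$ has more than $n$ blocks, then $\hT_p=0$. The remaining $\hT_p$ are the indicator functions of the $\Sym_n$-orbits on $\un^l\times\un^k$. Hence
\begin{equation}\label{eq:support}
\cH^{(n)}_\cR(k,l)=\{T\text{ invariant}\mid T_{\wj,\wi}=0\text{ unless }\wi\sim\wj\}.
\end{equation}
This is all that Theorem \ref{intro2} needs from the present section.

Recall that a family of spaces of linear maps $(\CC^n)^{\ot k}\to(\CC^n)^{\ot l}$, $k,l\in\NN_0$, is a \emph{tensor category with duals} if it is stable under adjoints, tensor products and composition, and contains $\id_{\CC^n}$ and $\zeta\colon1\mapsto\sum_x e_x\ot e_x$.

\begin{theorem}\label{thm:tensor}
A set $\cR\subseteq P$ is a skew category if and only if $\cH^{(n)}_\cR$ is a tensor category with duals for every $n$.
\end{theorem}

\begin{proof}
The invariant matrices form a tensor category with duals, so only the support condition in \eqref{eq:support} matters. We have
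\[ (T^*)_{\wi,\wj}=\overline{T_{\wj,\wi}},\qquad (T\ot T')_{\wj\wg,\wi\wf}=T_{\wj,\wi}T'_{\wg,\wf},\qquad (T'T)_{\wh,\wi}=\sum_{\wj}T'_{\wh,\wj}T_{\wj,\wi}. \]
If $\cR$ is a skew category, then $\sim$ is a congruence by Theorem \ref{thm:groups}, so the three operations preserve the support condition. It holds for $\id$ and $\zeta$ by (S1) and (S2).

Conversely, the support condition for $\id$ and $\zeta^*$, for all $n$, is (S1). To verify an instance of (S2), (S3) or (S4), choose $n$ larger than all letters involved, and let $T$ and $T'$ be the matrices $\hT_p$ of the given related pairs. Their entries are non-negative and equal $1$ at these pairs. So the corresponding entry displayed above is non-zero, and \eqref{eq:support} gives the required relation.
\end{proof}

This completes the proof of Theorem \ref{intro1}.

\section{Group-theoretical quantum groups and their intertwiners}

\subsection{Compact matrix quantum groups}
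We first fix our conventions, which agree with those of \cite[\S 4.1]{Ma20}.

\begin{definition}[{\cite{Wo87}}]
An \emph{orthogonal compact matrix quantum group} $(A,u,n)$ is a unital C*-algebra $A$, generated by the self-adjoint entries of a unitary matrix $u\in A^{n\times n}$, with a unital *-homomorphism $\Delta\colon A\to A\ot A$ such that $\Delta(u_{ij})=\sum_m u_{im}\ot u_{mj}$. It is in its \emph{maximal version} if $A$ is the enveloping C*-algebra of the *-algebra generated by the $u_{ij}$. It \emph{contains $\Sym_n$} if for each $\sigma\in\Sym_n$ there is a character $\chi_\sigma$ of $A$ with $\chi_\sigma(u_{ij})=\delta_{i,\sigma(j)}$. Its \emph{intertwiner spaces} are
\[ \Hom_A(k,l):=\{T\colon(\CC^n)^{\ot k}\to(\CC^n)^{\ot l}\text{ linear}\mid Tu^{\ot k}=u^{\ot l}T\}, \]
where $(u^{\ot k})_{\wi,\wj}=u_{i_1j_1}\cdots u_{i_kj_k}$.
\end{definition}

From now on a \emph{quantum group} is an orthogonal compact matrix quantum group in its maximal version which contains $\Sym_n$. These are the algebras $A=C(G)$ of Theorem \ref{intro2}. The sign $\cong$ denotes an isomorphism which matches the entries of the fundamental corepresentations.

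\begin{theorem}[Uniqueness in Tannaka-Krein duality {\cite{Wo87,Wo88}}]\label{thm:unique}
If two quantum groups $(A,u,n)$ and $(B,w,n)$ have the same intertwiner spaces, then $A\cong B$.
\end{theorem}

We recall the standard reason. The Haar state $h$ maps $u^{\ot k}$ entrywise to the orthogonal projection onto $\Hom_A(0,k)$, and it is faithful on the *-algebra generated by the $u_{ij}$. A polynomial $f$ in the $u_{ij}$ thus vanishes exactly if $h(f^*f)=0$, and this number depends only on the intertwiner spaces.

\subsection{Group-theoretical quantum groups}

\begin{definition}[{\cite{RW15}}]
A quantum group $(A,u,n)$ is \emph{group-theoretical} if every $u_{ij}^2$ is a central projection of $A$.
\end{definition}

\begin{example}[Semi-direct products {\cite[\S 2.5]{RW15}}]\label{ex:semidirect}
Let $N\unlhd\ZZ_2^{*n}$ be $\Sym_n$-invariant, let $g_i$ be the image of $a_i$ in $\Gamma=\ZZ_2^{*n}/N$, and define $p_{ij}\in C(\Sym_n)$ by $p_{ij}(\sigma)=\delta_{i,\sigma(j)}$. The semi-direct product
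\[ A_N:=C^*(\Gamma)\bowtie C(\Sym_n) \]
is the C*-algebra $C^*(\Gamma)\ot C(\Sym_n)$ with the fundamental corepresentation $u_{ij}=g_i\ot p_{ij}$. Here
\[ u_{ij}^2=1\ot p_{ij}\qquad\text{and}\qquad\sum_j u_{ij}=g_i\ot1. \]
So the $u_{ij}$ generate the *-algebra $\CC\Gamma\ot C(\Sym_n)$, whose enveloping C*-algebra is $A_N$. The trivial character of $\Gamma$ provides the characters $\chi_\sigma$. Thus $A_N$ is a group-theoretical quantum group.
\end{example}

\subsection{The intertwiner spaces}
We now compute the intertwiners of a group-theoretical quantum group without assuming that it is a semi-direct product.

\begin{theorem}\label{thm:hom}
Let $(A,u,n)$ be group-theoretical. The row sums $\gamma_i:=\sum_j u_{ij}$ satisfy $\gamma_i^2=1$, and the kernel $N(A)\unlhd\ZZ_2^{*n}$ of the homomorphism $a_i\mapsto\gamma_i$ is $\Sym_n$-invariant. For all $k,l\in\NN_0$ we have
\begin{align*}
\Hom_A(k,l)&=\{T\text{ invariant}\mid T_{\wj,\wi}=0\text{ unless }a_\wi a_\wj^{-1}\in N(A)\}\\
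&=\lspan\{\hT_{\ker(\wi,\wj)}\mid\wi\in\un^k,\ \wj\in\un^l,\ a_\wi a_\wj^{-1}\in N(A)\}.
\end{align*}
\end{theorem}

\begin{proof}
Put $v:=(u_{ij}^2)$ and $d:=\diag(\gamma_1,\ldots,\gamma_n)$. The entries of $v$ are commuting projections, and each row and column has sum $1$ because $u$ is orthogonal. So every character of the commutative C*-algebra they generate maps $v$ to a permutation matrix. Characters separate the elements of this algebra. Hence $v_{im}v_{ij}=0$ for $m\neq j$, the matrices $v^{\ot k}$ are unitary, and $Tv^{\ot k}=v^{\ot l}T$ for every invariant $T$.

The self-adjoint element $u_{im}$ has spectrum in $\{0,\pm1\}$, so $u_{im}=u_{im}v_{im}$. Therefore
\[ \gamma_iv_{ij}=\sum_m u_{im}v_{im}v_{ij}=u_{ij}. \]
Squaring this equation and summing over $j$ gives $\gamma_i^2=1$. The unital endomorphism $(\chi_\sigma\ot\id)\Delta$ of $A$ sends $\gamma_i$ to $\gamma_{\sigma^{-1}(i)}$, so $N(A)$ is $\Sym_n$-invariant.

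The displayed equation says that $u=dv$. As the entries of $v$ are central, $u^{\ot k}=d^{\ot k}v^{\ot k}$. Every intertwiner is invariant, as one sees by applying the characters $\chi_\sigma$. For an invariant $T$ we have
\[ Tu^{\ot k}-u^{\ot l}T=\bigl(Td^{\ot k}-d^{\ot l}T\bigr)\,v^{\ot k}. \]
Since $v^{\ot k}$ is invertible, $T$ is an intertwiner if and only if the bracket vanishes. Its $(\wj,\wi)$-entry is
\[ T_{\wj,\wi}\,(\gamma_{i_1}\cdots\gamma_{i_k}-\gamma_{j_1}\cdots\gamma_{j_l}), \]
which is zero exactly if $T_{\wj,\wi}=0$ or $a_\wi a_\wj^{-1}\in N(A)$. This is the first formula. The second follows by expanding $T$ in the indicator functions of the orbits.
\end{proof}

\begin{corollary}[{\cite[Thm.~3.1]{RW15}}]\label{cor:RW}
We have $N(A_N)=N$ for every $\Sym_n$-invariant $N\unlhd\ZZ_2^{*n}$, and $A\cong A_{N(A)}$ for every group-theoretical quantum group $(A,u,n)$.
\end{corollary}

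\begin{proof}
The row sums in $A_N$ are the $g_i\ot1$, and $\Gamma$ embeds into $C^*(\Gamma)$. This gives the first claim. By Theorem \ref{thm:hom}, $A$ and $A_{N(A)}$ then have the same intertwiner spaces, and Theorem \ref{thm:unique} applies.
\end{proof}

So $N(A)$ is the unique $N$ with $A\cong A_N$. It is the normal subgroup meant in Theorem \ref{intro2}, which we can now prove.

\begin{theorem}\label{thm:main}
Let $(A,u,n)$ be a quantum group.
\begin{enumerate}[(i)]
\item A skew category $\cR$ satisfies $\Hom_A=\cH^{(n)}_\cR$ if and only if $A$ is group-theoretical and $N(A)=F_n(\cR)$. In this case $A\cong A_{F_n(\cR)}$.
\item Let $A$ be group-theoretical and $N=N(A)$. Then such an $\cR$ exists if and only if $N_\infty\cap\ZZ_2^{*n}=N$. In this case $\langle\ker(\wi)\mid a_\wi\in N\rangle_{skew}$ is the smallest one.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{thm:groups}, $F_n(\cR)$ is an $\Sym_n$-invariant normal subgroup of $\ZZ_2^{*n}$, and words with letters in $\un$ satisfy $\wi\sim\wj$ exactly if $a_\wi a_\wj^{-1}\in F_n(\cR)$. Comparing \eqref{eq:support} with Theorem \ref{thm:hom}, we see that the spaces $\cH^{(n)}_\cR(k,l)$ are the intertwiner spaces of $A_{F_n(\cR)}$. By Theorem \ref{thm:unique}, they are those of $A$ if and only if $A\cong A_{F_n(\cR)}$. By Corollary \ref{cor:RW}, this holds if and only if $A$ is group-theoretical with $N(A)=F_n(\cR)$.

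(ii) By (i) and Theorem \ref{thm:groups}, the skew categories in question are the $\cR_M$ with $M\cap\ZZ_2^{*n}=N$. Any such $M$ contains $N_\infty$, and then
\[ N\subseteq N_\infty\cap\ZZ_2^{*n}\subseteq M\cap\ZZ_2^{*n}=N. \]
So some $M$ qualifies if and only if $N_\infty$ does, and then $N_\infty$ is the smallest. Finally, an arbitrary skew category $\cR_M$ contains all $\ker(\wi)$ with $a_\wi\in N$ exactly if $N\subseteq M$, that is, if $N_\infty\subseteq M$. Hence these partitions generate $\cR_{N_\infty}$.
\end{proof}

\section{Two examples}
We conclude by showing that the skew category in Theorem \ref{thm:main} need not be unique, and need not exist.

\begin{example}\label{ex:nonunique}
Let $a_i$ act by $z\mapsto e_i-z$ on the free abelian group with basis $e_1,e_2,\ldots$, and let $M$ be the kernel of this action of $\ZZ_2^{*\infty}$. Permuting the basis shows that $M$ is $\Sym_\infty$-invariant. A word of odd length acts by a map $z\mapsto c-z$, which has order two, and $a_1a_2$ acts as the translation by $e_1-e_2$. Hence $M\cap\ZZ_2^{*2}=\{1\}$, whereas $1\neq(a_1a_2a_3)^2\in M$. For $n=2$, the distinct skew categories $\cR_M$ and $\cR_{\{1\}}$ therefore describe the same quantum group. Only the second satisfies $\cR=\langle\ker(\wi)\mid a_\wi\in F_2(\cR)\rangle_{skew}$.
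\end{example}

\begin{example}
Let $n=3$, and let $N$ be the kernel of the homomorphism which sends $a_1,a_2,a_3$ to the three non-trivial elements of $\ZZ_2\times\ZZ_2$. It is $\Sym_3$-invariant and contains $a_1a_2a_3$. So $N_\infty$ contains $a_1a_3a_4$ and $a_2a_3a_4$, and hence $a_1a_2$, which is not in $N$. Thus no skew category describes $A_N$. Theorem \ref{thm:hom} still applies: $\Hom_{A_N}(k,l)$ is spanned by those $\widehat{T}^{(3)}_{\ker(\wi,\wj)}$ for which the multiplicities of the letters $1,2,3$ in the word $\wi\wj\in\{1,2,3\}^{k+l}$ are all even or all odd.
\end{example}

\end{document}
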